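\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\g}{\mathfrak g}
\nc{\kk}{\Bbbk}
\nc{\C}{\mathbb C}
\nc{\Z}{\mathbb Z}
\nc{\N}{\mathbb N}
\nc{\KK}{\mathbb K}
\nc{\OO}{\mathbb O}
\nc{\bR}{\mathbf R}
\nc{\bS}{\mathbf S}
\nc{\bU}{\mathbf U}
\nc{\bD}{\mathbf D}
\nc{\bH}{\mathbf H}
\nc{\bi}{\mathbf i}
\nc{\bj}{\mathbf j}
\nc{\B}{\mathcal B}
\nc{\cC}{\mathcal C}
\nc{\cE}{\mathcal E}
\nc{\cI}{\mathcal I}
\nc{\cJ}{\mathcal J}
\nc{\cP}{\mathcal P}
\nc{\cS}{\mathcal S}
\nc{\sH}{\mathscr H}
\nc{\sD}{\mathscr D}
\nc{\Res}{\operatorname{Res}}
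\nc{\ord}{\operatorname{ord}}
\nc{\Sh}{\operatorname{Sh}}
\nc{\HW}{\operatorname{HW}}
\nc{\ad}{\operatorname{ad}}

\title[Highest weights over an arbitrary field]{Highest weights for truncated shifted Yangians over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kamnitzer, Tingley, Webster, Weekes and Yacobi conjectured that the highest weights of a complex truncated shifted Yangian are given by a product monomial crystal, and proved this in type A. We determine the highest weights for every simply-laced Kac--Moody algebra over every algebraically closed field. Multiple edges are allowed if the characteristic is zero or exceeds their multiplicities. In characteristic $p$, the answer is the product monomial crystal reduced modulo $p$ exactly when the type is ADE, and no prime is excluded. We also give a presentation of the $B$-algebra in every symmetric type and every characteristic, and we show that the presentation conjectured by the same authors is false in types D and E.
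\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Truncated shifted Yangians and their highest weights}
Let $\g$ be a simply-laced semisimple Lie algebra, let $\lambda$ be a dominant weight, and let $\mu=\lambda-\sum m_i\alpha_i$ with $m_i\in\N$. Truncated shifted Yangians $Y^\lambda_\mu(\bR)$ were introduced in \cite{KWWY}, following \cite{BK}, in order to quantize slices in the affine Grassmannian. We use the definition of \cite{KTWWY1}. The shifted Yangian contains commuting series $A_i(u)=u^{m_i}+\cdots$, which depend on a set of parameters $\bR$, and one takes the quotient by the two-sided ideal which makes these series polynomials. A highest weight is thus recorded by the collection $\bS=(S_i)$ of the multisets of roots of the $A_i(u)$.

\begin{Question}
Which collections $\bS$ are highest weights, and which equations cut them out?
\end{Question}

For dominant $\mu$ and integral $\bR$, Conjecture 1.2 of \cite{KTWWY1} predicts that the highest weights are the elements of weight $\mu$ in the product monomial crystal $\B(\bR)$. The main theorem of that paper, Theorem 1.3, establishes this for $\mathfrak{sl}_n$.

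The same authors later proved the corresponding statement for all simply-laced Kac--Moody algebras with bipartite diagram \cite[Theorem 1.5]{KTWWY2}. There the truncation is the quantized Coulomb branch, that is, the image of the homomorphism of \cite{GKLO}. This is a quotient of the algebra above, for which their theorem therefore gives one inclusion. Its category $\mathcal O$ is studied further in \cite{KLLPW}. Varagnolo and Vasserot \cite{VV} have described the highest weights of $K$-theoretic Coulomb branches of non-symmetric finite type, where the product has to be replaced by a recursion.

All of these results are over $\C$. In positive characteristic, the work on truncations that we know of concerns finite W-algebras of type A; see \cite{BT,GT}.

\subsection{Highest weights over any field}
From now on, $\g$ is a Kac--Moody algebra with symmetric Cartan matrix $(a_{ij})_{i,j\in I}$, and $\kk$ is an algebraically closed field. We do not assume that $\mu$ is dominant or that $\bR$ is integral. We also allow a parameter on each edge of the Dynkin diagram; in \cite{KTWWY1} these all equal $\frac12$.

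Let $\HW(\bR)$ be the union over $\mu$ of the sets of highest weights of $Y^\lambda_\mu(\bR)$. The weight $\mu$ is recovered from $m_i=|S_i|$. The set $\B(\bR)$ is defined over $\kk$ by reducing the fundamental monomial crystals from characteristic zero and multiplying them (Definition \ref{def:B}). Nonresonance, defined in Section \ref{se:notation}, holds for example in characteristic zero when all edge parameters are $\frac12$.

\begin{Theorem}\label{th:main}\mbox{}
\begin{enumerate}
\item If the edge parameters are nonresonant, then $\HW(\bR)=\B(\bR)$ for every $\bR$.
\item Let $\kk$ have characteristic $p>0$. If $\g$ is of finite type, then $\HW(\bR)=\B(\bR)$ for every $\bR$. Otherwise $\HW(\bR)\supsetneq\B(\bR)$ for every $\bR$.
\end{enumerate}
\end{Theorem}

Part (1) contains \cite[Conjecture 1.2]{KTWWY1} for the algebra for which it was stated. Part (2) holds for every prime, including $p=2,3,5$ in type $E_8$.

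We can also say exactly what the extra highest weights are. Call $\bS$ \textbf{dominant} if its monomial has no negative exponent. The exponents then form a new set of parameters $\bR^\bS$. We write unions of multisets additively.

\begin{Theorem}\label{th:general}
Suppose that the characteristic of $\kk$ is zero or greater than $-a_{ij}$ for all $i\ne j$. Then, for all edge parameters and all $\bR$,
$$\HW(\bR)=\bigcup_{\bS\ \mathrm{dominant}}\big(\bS+\B(\bR^\bS)\big).$$
\end{Theorem}

The hypothesis is empty if $\g$ is simply-laced. It cannot be dropped in general (Remark \ref{re:sharp}). When it fails, we have the equations of the next theorem but no combinatorial formula. We do not treat non-symmetric Cartan matrices.

\subsection{The $B$-algebra}
The highest weights are the points of a commutative ring, the $B$-algebra of $Y^\lambda_\mu(\bR)$. It is a quotient of the polynomial ring $\sH$ on the coefficients of the $A_i(u)$. For each $i\in I$ we define a fundamental module $V_i$, and an explicit series $\bH_i(u)$ of operators on $V_i$ with coefficients in $\sH$.

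\begin{Theorem}\label{th:B}
In every characteristic, the $B$-algebra of $Y^\lambda_\mu(\bR)$ is the quotient of $\sH$ by the relations which say that each $\bH_i(u)$ is a polynomial in $u$.
\end{Theorem}

The proof in \cite{KTWWY1} identifies the $B$-algebra in type A with an explicit algebra $\widetilde B^\lambda_\mu(\bR)$. Conjecture 6.14 there asserts that the two agree in all types ADE. In our terms, the relations of $\widetilde B^\lambda_\mu(\bR)$ say that the \emph{eigenvalues} of the $\bH_i(u)$ are polynomials. This is not enough.

\begin{Theorem}\label{th:false}
Let $\kk=\C$ and let $\g$ be of type $D_n$ $(n\ge4)$, $E_6$, $E_7$ or $E_8$. There are dominant $\lambda,\mu$ and integral $\bR$ for which the $B$-algebra is a proper quotient of $\widetilde B^\lambda_\mu(\bR)$.
\end{Theorem}

Besson, Hong and Yu recently found non-reduced Finkelberg--Mirkovi\'c Schubert schemes \cite{BHY1,BHY2}, and their example in type $D_4$ has the same $\lambda$ as ours. Theorem \ref{th:false} is a quantum counterpart. It needs its own proof, because monomials of equal weight give different relations in $\widetilde B^\lambda_\mu(\bR)$, although they give the same relation in the classical limit.

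\subsection{Sources of the method}
Our proofs use neither quiver varieties nor KLR algebras, but several ingredients come from earlier work. The residue formula of Section \ref{se:Yangians} is a version of the shuffle algebra pairing \cite{En,Ne2}. The operators of Section \ref{se:modules} are modelled on the action of Nakajima's Hecke correspondences on tautological classes \cite{Va,Ne1}. The treatment of small primes adapts the proof of Curtis' theorem on restricted modules \cite{Cu}. Regularity, and the exchange argument in Proposition \ref{pr:regular}, come from \cite[\S6]{KTWWY1}. Hernandez and Zhang \cite{HZ} used $R$-matrices with fundamental modules to prove that modules descend to truncations, and Theorem \ref{th:B} is in the same spirit.

\subsection{Organization of this paper}
Section \ref{se:crystals} contains the combinatorics. In Section \ref{se:Yangians} we define the algebras and write the relations of the $B$-algebra as residues. Section \ref{se:modules} constructs the fundamental modules. We prove Theorem \ref{th:B} in Section \ref{se:Balgebra}, Theorems \ref{th:main} and \ref{th:general} in Section \ref{se:weights}, and Theorem \ref{th:false} in Section \ref{se:D4}.

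\section{Monomial crystals over a field}\label{se:crystals}

\subsection{Notation}\label{se:notation}
\textbf{Edge parameters} are multisets $T_{ij}$ of $-a_{ij}$ elements of $\kk$, for $i\ne j$, such that $T_{ji}=1-T_{ij}$. Put
$$\pi_{ij}(x)=\prod_{t\in T_{ij}}(x-t)\quad(i\ne j),\qquad \pi_{ii}(x)=\frac1{x(x-1)}.$$
For all $i,j$ we have
\begin{equation}\label{eq:sym}
\pi_{ji}(1-x)=(-1)^{a_{ij}}\pi_{ij}(x).
\end{equation}

A \textbf{collection} $\bS$ is a finite multiset of points $(i,x)\in I\times\kk$. We write $\bS=\sum S_i(x)[x]_i$. A \textbf{virtual collection} may have negative multiplicities. A set of parameters of weight $\lambda=\sum\lambda_i\varpi_i$ is a collection $\bR$ with $|R_i|=\lambda_i$. Define
\begin{gather*}
P_i(u)=\prod_{c\in R_i}(u-c),\qquad A_i^\bS(u)=\prod_x(u-x)^{S_i(x)},\\
H_i^{\bR,\bS}(u)=P_i(u)\prod_{j,x}\pi_{ij}(u-x)^{S_j(x)}.
\end{gather*}
The order of vanishing of the last function is
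\begin{equation}\label{eq:ord}
\ord_xH_j^{\bR,\bS}=R_j(x)-S_j(x)-S_j(x-1)+\sum_{l\ne j}\sum_{t\in T_{jl}}S_l(x-t).
\end{equation}
These orders are the exponents of the monomial of $\bS$. Our multisets are those of \cite{KTWWY1} divided by $2$, so the monomial written $y_\bR z_\bS^{-1}$ there has exponent $\ord_xH_j^{\bR,\bS}$ at $y_{j,2x}$. In characteristic $p$ the monomial need not determine $\bS$, and we always work with $\bS$ itself.

Let $\Gamma$ be the quiver on $I\times\kk$ with arrows $(i,x)\to(i,x-1)$ and $(i,x)\to(j,x-t)$ for $t\in T_{ij}$. The points which enter \eqref{eq:ord} are $(j,x)$ and its immediate successors. Equivalently, they are $(j,x-1)$ and its immediate predecessors. The edge parameters are \textbf{nonresonant} if $\Gamma$ has no oriented cycle. This forces $\kk$ to have characteristic zero.

The change of coordinates $(i,x)\mapsto(i,x+\theta_i)$ adds $\theta_i-\theta_j$ to $T_{ij}$. So in finite type all edge parameters are equivalent, and they are nonresonant in characteristic zero.

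\subsection{Adding and removing points}
Fix $\bR$ and a virtual collection $\bS$. Let $\bD$ be a collection concentrated at one node $j$. We call $\bD$
\begin{itemize}
\item \textbf{addable} to $\bS$ if $D_j(x)\le\ord_{x+1}H_j^{\bR,\bS}$ for all $x\in D_j$;
\item \textbf{removable} from $\bS$ if $D_j(x)\le-\ord_xH_j^{\bR,\bS}$ for all $x\in D_j$.
\end{itemize}
We do not require a removable collection to be contained in $\bS$. The \textbf{polar part} of $\bS$ at $j$ is the largest removable $\bD$, namely the multiset of poles of $H_j^{\bR,\bS}$. Since
$$H_j^{\bR,\bS-\bD}(u)=H_j^{\bR,\bS}(u)A_j^\bD(u)A_j^\bD(u-1),$$
we see that
\begin{equation}\label{eq:reverse}
\text{a polar part $\bD$ of $\bS$ is addable to $\bS-\bD$.}
\end{equation}
Let $\cC(\bR)$ be the set of collections obtained from $0$ by repeatedly adding addable collections.

\subsection{Dominant collections}
A collection $\bS$ is dominant if all $H_j^{\bR,\bS}$ are polynomials. Their roots then form the collection $\bR^\bS$, and $H_j^{\bR,\bS+\bS'}=H_j^{\bR^\bS,\bS'}$ for all $\bS'$.

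We call $\bS$ \textbf{$\bR$-supported} if $\ord_{x+1}H_j^{\bR,\bS}\ge0$ for every $(j,x)\in\bS$. Dominant collections have this property. A nonzero $0$-supported collection is called \textbf{self-supporting}.

\begin{Lemma}\label{le:supported}
If there is no self-supporting collection, then every $\bR$-supported collection lies in $\cC(\bR)$. There is none if the edge parameters are nonresonant.
\end{Lemma}

\begin{proof}
Let $\bS$ be $\bR$-supported. Take a maximal $\bS'\in\cC(\bR)$ contained in $\bS$, and put $\bD=\bS-\bS'$. By maximality, $\ord_{x+1}H_j^{\bR,\bS'}\le0$ for $(j,x)\in\bD$. Since $H_j^{0,\bD}=H_j^{\bR,\bS}/H_j^{\bR,\bS'}$, the collection $\bD$ is $0$-supported, and hence zero.

In the nonresonant case, any $\bD\ne0$ has a point $(j,x)$ with no predecessor in $\bD$. Then $\ord_{x+1}H_j^{0,\bD}=-D_j(x)<0$.
\end{proof}

\begin{Lemma}\label{le:lowest}
Assume nonresonance, and let $\bR=[c]_i$ and $0\ne\bS\in\cC(\bR)$. There is a point $(j,x)$ such that $H_j^{\bR,\bS}$ has a pole at $x$ and order zero at $x-1,x-2,\dots$. In particular, $0$ is the only dominant collection for $\bR$.
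\end{Lemma}

\begin{proof}
By \eqref{eq:ord} and induction, each point of $\bS$ is the end of a path of positive length starting at $(i,c)$. Choose $(j,x)\in\bS$ from which no other point of $\bS$ can be reached. No path leads from $(j,x)$ to $(i,c)$, so \eqref{eq:ord} gives the first claim. The second follows using Lemma \ref{le:supported}.
\end{proof}

\subsection{Product monomial crystals}
We will prove the next statement in Section \ref{se:nonres}, using only the results above.

\begin{Proposition}\label{pr:remove}
Assume nonresonance. If $\bS\in\cC(\bR)$ and $\bD$ is removable from $\bS$, then $\bS-\bD\in\cC(\bR)$.
\end{Proposition}

In characteristic zero, the Kashiwara operators on monomials \cite[\S2.2]{KTWWY1} make sense for each node $j$ and each coset of $\Z$ in $\kk$. The operator $\tilde f_j$ adds an addable point. Its partial inverse $\tilde e_j$ removes a removable point, and is nonzero if the lowest of the zeros and poles of $H_j$ in the coset is a pole. So Proposition \ref{pr:remove} and Lemma \ref{le:lowest} show that, in the nonresonant case, $\cC([c]_i)$ is the set generated from $0$ by these operators. In other words, it is the fundamental monomial crystal. In finite type it is isomorphic to the crystal of highest weight $\varpi_i$ \cite{Kas}, and so it is finite.

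Order $I$, and let $\OO$ be the polynomial ring over $\Z$ on the elements of the $T_{ij}$, $i<j$, regarded as indeterminates. Let $\KK$ be an algebraic closure of its fraction field. These universal parameters are nonresonant, as one sees by setting them equal to $\frac12$. Our edge parameters define a homomorphism $\OO\to\kk$, $x\mapsto\bar x$.

\begin{Definition}\label{def:B}
Form $\cC([0]_i)$ over $\KK$; all coordinates which occur lie in $\OO$. Let $\B(\varpi_i,c)$ be its image under $x\mapsto\bar x+c$. The \textbf{product monomial crystal} is the set of sums
$$\B(\bR)=\sum_{(i,c)\in\bR}\B(\varpi_i,c).$$
\end{Definition}

For nonresonant parameters we will see in Section \ref{se:proofmain} that $\B(\varpi_i,c)=\cC([c]_i)$. Thus this extends the definition of \cite{KTWWY1}.

\begin{Lemma}\label{le:closed}
Over any $\kk$, the set $\B(\bR)$ is closed under adding addable collections and removing removable ones. In particular, $\cC(\bR)\subseteq\B(\bR)$.
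\end{Lemma}

\begin{proof}
Write $\bS\in\B(\bR)$ as the sum of the images of collections $\bU_1,\dots,\bU_N$ over $\KK$. The order of $H_j^{\bR,\bS}$ at a point is the sum of the orders of the functions $H_j$ of the $\bU_k$ at all preimages of that point. So an addable $\bD$ is the sum of the images of collections $\bD_k$ addable to $\bU_k$. The same holds for removable collections, and then we apply Proposition \ref{pr:remove} over $\KK$.
\end{proof}

\section{Truncated shifted Yangians}\label{se:Yangians}

\subsection{Points and residues}
We write $\Res_z$ for the coefficient of $z^{-1}$ in the expansion at $z=\infty$. The symbol $\Res_{z_1\gg\dots\gg z_n}$ means that we apply $\Res_{z_1}$, then $\Res_{z_2}$, and so on.

For $m\in\Z^I$, let $\sH_m$ be the polynomial ring over $\kk$ on the coefficients of the series $A_i(u)=u^{m_i}+\sum_{r>0}A_i^{(r)}u^{m_i-r}$. Put
$$H_i(u)=P_i(u)\,\frac{\prod_{j\ne i}\prod_{t\in T_{ij}}A_j(u-t)}{A_i(u)A_i(u-1)}.$$
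A \textbf{point} $\xi$ of degree $m$ is a homomorphism from $\sH_m$ to a commutative $\kk$-algebra. We write $\phi(\xi)$, $A_i^\xi$, $H_i^\xi$ for the images of $\phi\in\sH_m$, $A_i$, $H_i$. A virtual collection is a $\kk$-valued point. The point $\xi\pm[z]_j$ is obtained by multiplying $A_j^\xi(u)$ by $(u-z)^{\pm1}$. Note that $\phi(\xi\pm[z]_j)$ is always a polynomial in $z$.

Let $\cP_m\subseteq\sH_m$ be the ideal generated by the $\Res_uu^kA_i(u)$ for $k\ge0$. Then $\sH_m/\cP_m$ is the ring of symmetric polynomials in the roots of the $A_i$, and its $\kk$-valued points are the collections of degree $m$. We often omit $m$.

\subsection{The algebras}
Fix $\bR$ and $m\in\N^I$, and put $\rho_{ij}(x)=1+\delta_{ij}/x$. Let $\widetilde Y_\mu$ be the algebra generated by $\sH=\sH_m$ and elements $E_i(g),F_i(g)$, linear in $g\in\kk[z]$, with relations
\begin{equation}\label{eq:relations}
\begin{aligned}
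{}[E_i(g),F_j(h)]&=\delta_{ij}\Res_z g(z)h(z)H_i(z),\\
A_i(u)F_j(g)&=F_j\big(g\,\rho_{ij}(u-z)\big)A_i(u),\\
E_j(g)A_i(u)&=A_i(u)E_j\big(g\,\rho_{ij}(u-z)\big).
\end{aligned}
\end{equation}
It has an anti-involution which fixes $\sH$ and exchanges $E_i(g)$ and $F_i(g)$. For a word $\bi=(i_1,\dots,i_n)$, define $F_\bi(f)$, linearly in $f\in\kk[z_1,\dots,z_n]$, by $F_\bi(z_1^{k_1}\cdots z_n^{k_n})=F_{i_1}(z^{k_1})\cdots F_{i_n}(z^{k_n})$. Define $E_\bi(f)$ in the same way.

Let $\kappa_{ij}=(-1)^{a_{ij}}$ if $i>j$, and $\kappa_{ij}=1$ otherwise. Put $\zeta_{ii}(x)=(x+1)/x$, and $\zeta_{ij}=\kappa_{ij}\pi_{ij}$ for $i\ne j$. By \eqref{eq:sym},
\begin{equation}\label{eq:zeta}
\frac{\zeta_{ji}(-x)}{\zeta_{ij}(x)}=\frac{\pi_{ij}(x+1)}{\pi_{ij}(x)}.
\end{equation}
For a rearrangement $\bj$ of $\bi$ and a polynomial $g$, the shuffle product
$$\Sh_\bj(g)=\sum_{\sigma}g(z_{\sigma(1)},\dots,z_{\sigma(n)})\prod_{k<l}\zeta_{j_kj_l}(z_{\sigma(k)}-z_{\sigma(l)})$$
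is a polynomial. Here $\sigma$ runs over the permutations with $i_{\sigma(k)}=j_k$ for all $k$. Let $\cS_\bi$ be the span of these polynomials. A \textbf{shuffle relation} is an element $\sum_\bj E_\bj(g_\bj)$ with $\sum_\bj\Sh_\bj(g_\bj)=0$, or the image of such an element under the anti-involution.

\begin{Definition}
The shifted Yangian $Y_\mu$ is the quotient of $\widetilde Y_\mu$ by the shuffle relations. The truncated shifted Yangian $Y^\lambda_\mu(\bR)$ is the quotient of $Y_\mu$ by the two-sided ideal generated by $\cP$.
\end{Definition}

The shuffle relations stand in for the usual quadratic and Serre relations. They will turn out to have no effect on highest weights; see Remark \ref{re:compare}.

\subsection{Verma modules and residues}

\begin{Lemma}\label{le:form}
Let $K$ be a commutative $\kk$-algebra. Suppose that operators $E_i(g),F_i(g)$ and series of operators $\Psi_i(u)$ on a $K$-module satisfy
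\begin{align*}
[E_i(g),F_j(h)]&=\delta_{ij}\Res_zg(z)h(z)\Psi_i(z),\\
\Psi_i(u)F_j(g)&=F_j\Big(g\,\frac{\zeta_{ji}(z-u)}{\zeta_{ij}(u-z)}\Big)\Psi_i(u).
\end{align*}
Let $v$ be killed by all $E_i(g)$, with $\Psi_i(u)v=\psi_i(u)v$ and $\psi_i\in K((u^{-1}))$. Then, for any rearrangement $\bj$ of $\bi$,
$$E_\bj(g)F_\bi(f)v=\Res_{z_1\gg\dots\gg z_n}\frac{f\,\Sh_\bj(g)\prod_a\psi_{i_a}(z_a)}{\prod_{a<b}\zeta_{i_ai_b}(z_a-z_b)}\;v.$$
The same holds with $\zeta_{ij}(x)$ replaced everywhere by $\zeta_{ji}(-x)$. This replacement does not change $\cS_\bi$.
\end{Lemma}

\begin{proof}
Moving one operator $E_j(g)$ to the right gives
\begin{equation}\label{eq:Eaction}
E_j(g)F_\bi(f)v=\sum_{a:\,i_a=j}F_{\bi\setminus a}\Big(\Res_{z_a}f\,g(z_a)\psi_j(z_a)\prod_{b>a}\frac{\zeta_{i_bj}(z_b-z_a)}{\zeta_{ji_b}(z_a-z_b)}\Big)v.
\end{equation}
Iterating, we get a sum over the permutations $\sigma$ above. A pair $a<b$ contributes its fraction, expanded with $z_a\gg z_b$, exactly when $\sigma^{-1}(b)<\sigma^{-1}(a)$. The product of these fractions is the product of the $\zeta$'s in the $\sigma$-term of $\Sh_\bj(g)$, divided by $\prod_{a<b}\zeta_{i_ai_b}(z_a-z_b)$. The argument applies equally to $\zeta_{ji}(-x)$, and this change amounts to reversing $\bj$ in the definition of $\Sh_\bj$.
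\end{proof}

Let $\xi$ be the identity point of $\sH$. Consider $M=\bigoplus_\bi\sH[z_1,\dots,z_n]$, and write its elements as $F_\bi(f)\mathbf 1$. Let $F_j(g)$ act by prefixing a letter, let $A_i(u)$ multiply $f$ by $A_i^\xi(u)\prod_a\rho_{ii_a}(u-z_a)$, and let $E_j(g)$ act by \eqref{eq:Eaction} with $\psi_j=H_j^\xi$. The last two relations in \eqref{eq:relations} are clear. The first comes from the term $a=1$ of \eqref{eq:Eaction}, by \eqref{eq:zeta}. This is the universal Verma module, and Lemma \ref{le:form} applies to it with $K=\sH$.

The algebra $\widetilde Y_\mu$ is spanned by the products $F_\bi(f)\phi E_\bj(g)$ with $\phi\in\sH$. The action on $\mathbf 1$ shows that there is a projection $\Pi:\widetilde Y_\mu\to\sH$ which kills those with $\bi$ or $\bj$ nonempty. Grade $\widetilde Y_\mu$ by $\deg E_i(g)=1=-\deg F_i(g)$. The \textbf{$B$-algebra} of a graded quotient $Y=\widetilde Y_\mu/\mathfrak a$ is
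$$Y_0\Big/\sum_{k>0}Y_{-k}Y_k=\sH/\Pi(\mathfrak a).$$
As in \cite[\S3.5]{KTWWY1}, its $\kk$-valued points are the highest weights of $Y$, that is, the weights whose Verma module is nonzero. We write $\sH/\cJ$ for the $B$-algebra of $Y^\lambda_\mu(\bR)$.

\begin{Proposition}\label{pr:J}
The ideal $\cJ$ is generated by the elements $\Res_{z_0\gg z_1\gg\dots\gg z_n}\Omega$, where
\begin{equation}\label{eq:OmegaJ}
\Omega=f\,G\;\frac{A_i(z_0)\prod_{a=1}^nH_{i_a}(z_a)\rho_{ii_a}(z_0-z_a)}{\prod_{1\le a<b\le n}\zeta_{i_ai_b}(z_a-z_b)}.
\end{equation}
Here $i\in I$, $\bi$ is a word of length $n\ge0$, $f\in\kk[z_0,\dots,z_n]$, and $G\in\cS_\bi$.
\end{Proposition}

\begin{proof}
If $\mathfrak a$ is generated by elements $y$, then $\Pi(\mathfrak a)$ is generated by the $\Pi(E_\bj(g)\,y\,F_\bi(f))$. If $y$ is a shuffle relation in the $E$'s, then so is $E_\bj(g)y$, and these elements vanish by Lemma \ref{le:form}. The anti-involution preserves $\Pi$, so shuffle relations in the $F$'s contribute nothing either. For $y=\Res_{z_0}z_0^kA_i(z_0)$, Lemma \ref{le:form} gives the stated residues.
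\end{proof}

\begin{Remark}\label{re:compare}
The ideal $\cJ$ is unchanged if we replace $Y_\mu$ by any graded quotient $\widetilde Y_\mu/\mathfrak a$ with $\Pi(\mathfrak a)=0$. The shifted Yangian of \cite{KTWWY1} is such a quotient. Indeed, our $E_i(z^r)$, $F_i(z^r)$, $A_i(u)$, $H_i(u)$ are written there as $E_i^{(r+1)}$, $F_i^{(r+1+\mu_i)}$, $u^{m_i}A_i(u)$, $u^{\mu_i}H_i(u)$. The relations \eqref{eq:relations} hold by Definition 3.1, Proposition 5.5 and Corollary 5.6 of that paper, and $\Pi(\mathfrak a)=0$ by the PBW theorem, Proposition 3.3 there. So our results apply to the algebras of \cite{KTWWY1}.
\end{Remark}

\section{Fundamental modules}\label{se:modules}

\subsection{Operators which add and remove a point}
Fix $\bR$. Let $\sD=\bigoplus_{m\in\Z^I}\sH_m^*$. Each $\sH_m$ acts on its dual by multiplication. Write $\delta_\eta$ for evaluation at a point $\eta$ of degree $m$, and put $\kappa_j(m)=\prod_l\kappa_{jl}^{m_l}$. For $g\in\kk[x]$ define
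\begin{align*}
f_j(g)\,\delta_\eta&=\kappa_j(m)\Res_x\frac{g(x)}{H_j^\eta(x+1)}\,\delta_{\eta+[x]_j},\\
e_j(g)\,\delta_\eta&=-\kappa_j(m)\Res_x g(x)H_j^\eta(x)\,\delta_{\eta-[x]_j}.
\end{align*}
To be precise, we evaluate a right-hand side on a function $\phi$ and obtain a polynomial function of $\eta$. The operators $f_j(g),e_j(g)$ on $\sD$ are the transposes of the resulting linear maps. Identities between them can be checked on $\delta_\eta$ for the identity point $\eta$. We write $f_j=f_j(1)$ and $e_j=e_j(1)$, and define $f_\bi(g)$ and $e_\bi(g)$ as before.

If $\phi(\eta+[x]_j)=\sum_kx^k\phi_k(\eta)$, then
\begin{equation}\label{eq:commute}
\phi\,f_j(g)=\sum_kf_j(gx^k)\,\phi_k,\qquad e_j(g)\,\phi=\sum_k\phi_k\,e_j(gx^k).
\end{equation}
Iterating the definitions and using \eqref{eq:sym}, we find
\begin{align}
f_{i_n}(g_n)\cdots f_{i_1}(g_1)\delta_\eta&=\pm\Res_{x_n\gg\dots\gg x_1}\frac{\prod_ag_a(x_a)H^\eta_{i_a}(x_a+1)^{-1}}{\prod_{a<b}\pi_{i_ai_b}(x_a-x_b)}\,\delta_{\eta+\sum[x_a]_{i_a}},\label{eq:fword}\\
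e_{i_1}(g_1)\cdots e_{i_n}(g_n)\delta_\eta&=\pm\Res_{x_1\gg\dots\gg x_n}\frac{\prod_ag_a(x_a)H^\eta_{i_a}(x_a)}{\prod_{a<b}\pi_{i_ai_b}(x_a-x_b)}\,\delta_{\eta-\sum[x_a]_{i_a}}.\label{eq:eword}
\end{align}

\begin{Lemma}\label{le:ef}
We have $[e_i(g),f_j(h)]=\delta_{ij}\Res_xg(x)h(x)H_i(x)/H_i(x+1)$.
\end{Lemma}

\begin{proof}
By \eqref{eq:sym} and $\kappa_{ij}\kappa_{ji}=(-1)^{a_{ij}}$, the commutator sends $\delta_\eta$ to $-\kappa_{ij}\kappa_i(m)\kappa_j(m)$ times
$$(\Res_{z\gg x}-\Res_{x\gg z})\ g(z)h(x)\,\frac{H_i^\eta(z)}{H_j^\eta(x+1)}\,\pi_{ij}(z-x)\,\delta_{\eta+[x]_j-[z]_i}.$$
For $i\ne j$ this is zero, because $\pi_{ij}$ is a polynomial. For $i=j$ we have $\pi_{ii}(z-x)=\frac1{z-x-1}-\frac1{z-x}$, so the displayed expression is
$$\Res_xg(x+1)h(x)\,\delta_{\eta+[x]_i-[x+1]_i}-\Res_xg(x)h(x)\frac{H_i^\eta(x)}{H_i^\eta(x+1)}\,\delta_\eta.$$
The first term is the residue of a polynomial, and so it vanishes.
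\end{proof}

Let $W(\bR)$ be the span of the vectors $f_\bi(g)\delta_0$. Since $H_j^{\bR,0}=P_j$ is a polynomial, all $e_j(g)$ kill $\delta_0$. So $W(\bR)$ is stable under $\sH$ and all $e_j(g),f_j(g)$.

Let $N(\bR)$ be the space of $\gamma\in\sD$ such that $e_\bi(g)\gamma$ vanishes on $\cP$ for all $g$ and all words $\bi$, including the empty one. It is stable under $\sH$ and all $e_j(g)$. Elements of $W(\bR)$ vanish on $\cP$ by \eqref{eq:fword}, and hence
$$W(\bR)\subseteq N(\bR).$$
By \eqref{eq:commute} and \eqref{eq:eword}, the degree $m$ part of $N(\bR)$ is $(\sH_m/\cI)^*$, where the ideal $\cI$ is generated by the elements $\Res_{z_0\gg\dots\gg z_n}\Omega$ with
\begin{equation}\label{eq:OmegaI}
\Omega=f\;\frac{A_i(z_0)\prod_{a=1}^nH_{i_a}(z_a)(z_0-z_a)^{-\delta_{ii_a}}}{\prod_{1\le a<b\le n}\pi_{i_ai_b}(z_a-z_b)},\qquad f\in\kk[z_0,\dots,z_n].
\end{equation}

For $\gamma\in\sD$, let $\langle\gamma\rangle$ be the value at $1$ of its component of degree $0$.

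\begin{Definition}
Let $W_i=W([1]_i)$. Its radical is the submodule of those $\gamma$ with $\langle e_\bj(g)\gamma\rangle=0$ for all $\bj$ and $g$. The \textbf{fundamental module} $V_i$ is the quotient of $W_i$ by its radical.
\end{Definition}

By Lemma \ref{le:ef}, \eqref{eq:commute} and \eqref{eq:zeta}, the second form of Lemma \ref{le:form} applies to $\delta_0\in W_i$, with $\Psi_j(u)=H_j(u)/H_j(u+1)$. It gives
\begin{multline}\label{eq:formV}
\langle e_\bj(g)f_{i_n}(g_n)\cdots f_{i_1}(g_1)\delta_0\rangle\\
=\Res_{x_n\gg\dots\gg x_1}\frac{G\,\prod_ag_a(x_a)}{\prod_{a<b}\zeta_{i_ai_b}(x_a-x_b)}\prod_{a:\,i_a=i}\frac{x_a-1}{x_a},
\end{multline}
where $G$ runs through a spanning set of $\cS_\bi$ as $\bj$ and $g$ vary.

\subsection{Divided powers}
If all $i_a=j$, the factor $\prod_{a<b}\pi_{jj}(x_a-x_b)^{-1}$ in \eqref{eq:fword} and \eqref{eq:eword} is the polynomial $\Delta\prod_{a<b}(x_a-x_b-1)$, where $\Delta=\prod_{a<b}(x_a-x_b)$. Define $f_j^{(n)}$ and $e_j^{(n)}$ by the same formulas, with all $g_a=1$ and with $\prod_{a<b}(x_a-x_b-1)$ replaced by $\prod_ax_a^{n-a}$.

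In characteristic zero, $f_j^n=n!f_j^{(n)}$ and $e_j^n=n!e_j^{(n)}$. Indeed, the residue is an alternating function of the polynomial which multiplies $\Delta$. It therefore kills all monomials of degree less than $\binom n2$, and its value on $\Delta$ is $n!$ times its value on $\prod_ax_a^{n-a}$.

\begin{Lemma}\label{le:moves}
Let $\bS$ be a virtual collection, and let $\bD$ consist of $n$ points at the node $j$. If $\bD$ is addable to $\bS$, then $\delta_{\bS+\bD}\in\sH f_j^{(n)}\delta_\bS$. If $\bD$ is removable from $\bS$, then $\delta_{\bS-\bD}\in\sH e_j^{(n)}\delta_\bS$.
\end{Lemma}

\begin{proof}
Let $r(x)$ be $H_j^{\bR,\bS}(x+1)^{-1}$ in the first case and $H_j^{\bR,\bS}(x)$ in the second. The polynomial $d=A_j^\bD$ divides the denominator of $r$ in lowest terms. So there is $g\in\kk[x]$ such that $gr-1/d$ is a polynomial. Every symmetric polynomial in the $x_a$ has the form $\phi(\bS\pm\sum[x_a]_j)$; choose $\phi$ giving $\prod g(x_a)$. Then $\phi f_j^{(n)}\delta_\bS$, respectively $\phi e_j^{(n)}\delta_\bS$, equals up to sign
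$$\Res_{x_1}\cdots\Res_{x_n}\frac{\Delta\prod_ax_a^{n-a}}{\prod_ad(x_a)}\,\delta_{\bS\pm\sum[x_a]_j}.$$
This is $\delta_{\bS\pm\bD}$ up to sign. If $d$ has distinct roots, one sees this by summing over the orderings of the roots. The identity is polynomial over $\Z$ in the roots, so it holds in general.
\end{proof}

\subsection{The nonresonant case}\label{se:nonres}

\begin{Proposition}\label{pr:nonres}
Assume nonresonance.
\begin{enumerate}
\item For a virtual collection $\bS$, the conditions $\bS\in\cC(\bR)$, $\delta_\bS\in W(\bR)$ and $\delta_\bS\in N(\bR)$ are equivalent.
\item The graded pieces of $W_i$ are finite-dimensional, and $W_i=V_i$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) The characteristic is zero, so $W(\bR)$ is stable under the $f_j^{(n)}$ and $N(\bR)$ is stable under the $e_j^{(n)}$. By Lemma \ref{le:moves}, the first condition implies the second, which implies the third.

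Suppose that $\delta_\bS\in N(\bR)$. Then $\bS$ is a collection, and we induct on its size. If it is dominant, apply Lemma \ref{le:supported}. Otherwise it has a polar part $\bD\ne0$, and $\delta_{\bS-\bD}\in N(\bR)$ by Lemma \ref{le:moves}. Hence $\bS-\bD\in\cC(\bR)$, and $\bS\in\cC(\bR)$ by \eqref{eq:reverse}.

(2) Suppose that one graded piece is finite-dimensional. Then $\sH$ acts on it through a finite-dimensional algebra, over which $H_j(x+1)^{-1}$ is a ratio of monic polynomials. The denominator divides some nonzero $d\in\kk[x]$, and all $f_j(dg)$ kill this piece. By induction, all graded pieces are finite-dimensional.

If the radical is nonzero, take an $\sH$-eigenvector in a piece of it of minimal degree. It is a multiple of $\delta_\bS$ for a collection $\bS\ne0$, and it is killed by all $e_j(g)$. Evaluating $e_j(g)\delta_\bS$ at $1$ shows that $\bS$ is dominant. This contradicts Lemma \ref{le:lowest}.
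\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:remove}]
We have $\delta_\bS\in N(\bR)$, so $\delta_{\bS-\bD}\in N(\bR)$ by Lemma \ref{le:moves}. Now apply Proposition \ref{pr:nonres}(1).
\end{proof}

\subsection{Reduction modulo $p$}
In characteristic $p$, the divided powers are new operators. The next result shows that they can be eliminated on the fundamental modules.

\begin{Proposition}\label{pr:Curtis}
Assume the hypothesis of Theorem \ref{th:general}, and let $\bR=[1]_i$.
\begin{enumerate}
\item If $\mathsf F$ is a product of operators $f_j^{(n)}$ and multiplication operators, then $\mathsf F\delta_0\in W_i$.
\item If $\mathsf E$ is a product of operators $e_j^{(n)}$ and multiplication operators, then $\gamma\mapsto\langle\mathsf E\gamma\rangle$ vanishes on the radical of $W_i$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\OO'$ be obtained from $\OO$ by inverting $(-a_{jl})!$ for all $j\ne l$. By hypothesis, $\OO\to\kk$ extends to $\OO'$. We first work with the module $W_i$ over $\KK$. Let $\mathscr Y^-$ and $\mathscr Y^+$ be the $\OO'$-algebras of operators on it generated by the $f_l(x^k)$ and by the $e_l(x^k)$, respectively. We claim that $(\ad f_j)^k/k!$ preserves $\mathscr Y^-$ and that $(\ad e_j)^k/k!$ preserves $\mathscr Y^+$. By the Leibniz rule, it suffices to check this on generators.

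\emph{Generators at a node $l\ne j$.} A nonzero piece of $W_i$ of degree $m$ contains an eigenvector $\delta_\bS$, and $\bS\in\cC([1]_i)$. The polar parts of $\bS$ are contained in $\bS$ by Proposition \ref{pr:remove}. So $\deg H_j\ge-m_j$, that is,
\begin{equation}\label{eq:bound}
m_j\le\delta_{ij}-\sum_{l\ne j}a_{jl}m_l.
\end{equation}
By Lemma \ref{le:ef}, the operators $-e_j$, $f_j$ and $\deg H_j$ form an $\mathfrak{sl}_2$-triple. By \eqref{eq:bound}, fixing the $m_l$ for $l\ne j$ gives a finite-dimensional $\mathfrak{sl}_2$-module. The operator $f_l(g)$ maps one such module to another, commutes with $e_j$, and has weight $-a_{jl}$. Hence $(\ad f_j)^kf_l(g)=0$ for $k>-a_{jl}$. Similarly $(\ad e_j)^ke_l(g)=0$ for these $k$. For the remaining $k$, the number $k!$ is invertible in $\OO'$.

\emph{Generators at the node $j$.} Let $g(x)=(u-x)^{-1}$, expanded in $u^{-1}$. Since $g(x_1)-g(x_2)=(x_1-x_2)g(x_1)g(x_2)$, we have
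$$\big(g(x_1)-g(x_2)\big)(x_1-x_2-1)\equiv-g(x_1)g(x_2)(x_1-x_2-1)$$
modulo symmetric functions. A symmetric function times $\Delta=x_1-x_2$ contributes nothing to \eqref{eq:fword} or \eqref{eq:eword}. Thus $[f_j,f_j(g)]=\pm f_j(g)^2$, and so $(\ad f_j)^kf_j(g)/k!=\pm f_j(g)^{k+1}$. The same holds for $e_j$. This proves the claim.

Now we use the identities
$$f_j^{(n)}X=\sum_k\frac{(\ad f_j)^kX}{k!}\,f_j^{(n-k)},\qquad Xe_j^{(n)}=\sum_ke_j^{(n-k)}\,\frac{(-\ad e_j)^kX}{k!}.$$
For $r\ge2$, the bound \eqref{eq:bound} gives $f_j^{(r)}\delta_0=0$ and $\langle e_j^{(r)}W_i\rangle=0$. Therefore $\mathscr Y^-\delta_0$ is stable under all $f_j^{(n)}$. Likewise, the set of functionals $\gamma\mapsto\langle X\gamma\rangle$ on $W_i$, for $X\in\mathscr Y^+$, is stable under precomposition with all $e_j^{(n)}$. By \eqref{eq:commute}, both are also stable under multiplication by functions defined over $\OO'$.

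By linearity, we may assume that the multiplication operators in $\mathsf F$ and $\mathsf E$ are monomials in the $A_l^{(r)}$. We then have $X\in\mathscr Y^-$ and $X'\in\mathscr Y^+$ such that
$$\mathsf F\delta_0=X\delta_0,\qquad\langle\mathsf Ef_\bi(g)\delta_0\rangle=\langle X'f_\bi(g)\delta_0\rangle$$
for all $\bi$ and all monomials $g$. All the operators here are given by residue formulas over $\OO'$. So these identities specialize to $\kk$, where they give (1) and (2).
\end{proof}

\section{Description of the $B$-algebra}\label{se:Balgebra}

\subsection{Commutators of contours}
Let $K$ be a commutative ring. Consider an expression $\Omega=Q^{-1}f\prod_{a=0}^nh_a(z_a)$, where $h_a\in K((z^{-1}))$, $f$ is a polynomial, and $Q$ is a product of factors $z_a-z_b-c$ with $a\ne b$ and $c\in K$.

If $w=a_0\cdots a_n$ is a word which uses each of the letters $0,\dots,n$ once, put $\Res_w=\Res_{z_{a_0}\gg\dots\gg z_{a_n}}$. Extend this linearly in $w$. For $J=\{j_1<\dots<j_r\}\subseteq[n]=\{1,\dots,n\}$, let
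$$\ell_J=[\dots[[0,j_1],j_2],\dots,j_r]$$
be the iterated commutator in the free algebra on these letters. Repeated use of $Xa=aX+[X,a]$ gives
\begin{equation}\label{eq:words}
0\,1\cdots n=\sum_{J\subseteq[n]}w_J\,\ell_J,
\end{equation}
where $w_J$ lists $[n]\setminus J$ in increasing order.

\begin{Lemma}\label{le:contour}
We have
$$\Res_{\ell_{[n]}}\Omega=(-1)^n\Res_{u\gg x_n\gg\dots\gg x_1}\Omega(u,u+x_1,\dots,u+x_n).$$
\end{Lemma}

\begin{proof}
The expansion $(z_a-z_b-c)^{-1}=\sum_kc^k(z_a-z_b)^{-k-1}$ is valid on both sides. Only the part of $\Omega$ of total degree $-n-1$ contributes. This part is a finite $K$-linear combination of functions $\prod z_a^{k_a}\prod(z_a-z_b)^{k_{ab}}$ with integer exponents. For such a function both sides are integers, so we may work over $\C$.

We induct on $n$; the case $n=0$ is trivial. We have $\ell_{[n]}=\ell_{[n-1]}n-n\ell_{[n-1]}$. In the first term we take the residue at $z_n=0$, and in the second the sum of the residues at all finite $z_n$. So $\Res_{\ell_{[n]}}\Omega=-\Res_{\ell_{[n-1]}}\Omega'$, where $\Omega'$ is the sum of the residues at $z_n=z_0,\dots,z_{n-1}$. This is a combination of functions of the same form. In the new variables, it is the coefficient of $x_n^{-1}$ in the expansion on the annulus $\max_{a<n}|x_a|<|x_n|<|u|$. The inductive hypothesis for $\Omega'$ finishes the proof.
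\end{proof}

\subsection{The presentation}
Fix $\bR$ and $m$. For a collection $\bU=\sum_a[x_a]_{i_a}$, put
\begin{equation}\label{eq:bH}
\bH_i(u;\bU)=A_i(u)\prod_aH_{i_a}(u+x_a)\in\sH_m((u^{-1})).
\end{equation}
Let $\bU$ vary with fixed degree $m'$. The coefficients of \eqref{eq:bH} are symmetric polynomials in the $x_a$, so they lie in $\sH_m\otimes\sH_{m'}/\cP_{m'}$. The second factor acts on the degree $m'$ parts of $W_i$ and $V_i$. This defines the series $\bH_i(u)$ of operators on $W_i$ and $V_i$, with coefficients in $\sH_m$. If $\delta_\bU\in W_i$, then $\delta_\bU$ is an eigenvector with eigenvalue $\bH_i(u;\bU)$.

The \textbf{principal part} of a series consists of its terms of negative degree. The first statement below is Theorem \ref{th:B}.

\begin{Theorem}\label{th:presentation}\mbox{}
\begin{enumerate}
\item The ideal $\cJ$ is generated by the coefficients of the principal parts of the matrix entries of $\bH_i(u)$ on $V_i$, for $i\in I$.
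\item The same holds for $\cI$, with $W_i$ in place of $V_i$.
\item We have $\cJ\subseteq\cI$, with equality in the nonresonant case.
\end{enumerate}
\end{Theorem}

\begin{proof}
Both families of integrands \eqref{eq:OmegaJ} and \eqref{eq:OmegaI} have the following property. If $a\ge1$, then $\Res_{z_a}\Omega$ is an $\sH$-linear combination of integrands of the same family, for the word $\bi$ with $i_a$ deleted.

Indeed, the factors which involve $z_a$ expand at $z_a=\infty$ with coefficients polynomial in the other variables. For \eqref{eq:OmegaJ} we also need the coefficients of $\Sh_\bj(g)$ in $z_a$ to lie in $\cS_{\bi\setminus a}$. To see this, group its terms according to $k=\sigma^{-1}(a)$ and expand at $z_a=\infty$. Each coefficient of the $k$th group has the form $\Sh_{\bj\setminus k}(g')$.

By this property and \eqref{eq:words}, the difference $\Res_{01\cdots n}\Omega-\Res_{\ell_{[n]}}\Omega$ lies in the ideal generated by the elements $\Res_{\ell_{[r]}}\Omega'$ with $r<n$ and $\Omega'$ in the same family. By induction on $n$, the elements $\Res_{\ell_{[n]}}\Omega$ generate the same ideal as the elements $\Res_{01\cdots n}\Omega$. That ideal is $\cJ$ for the first family and $\cI$ for the second.

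Now apply Lemma \ref{le:contour}. Translating all variables by $u$ preserves $\cS_\bi[u]$. So $\cJ$ is generated by the elements
$$\Res_uu^k\Res_{x_n\gg\dots\gg x_1}\bH_i\Big(u;\sum_a[x_a]_{i_a}\Big)\frac{f\,G}{\prod_{a<b}\zeta_{i_ai_b}(x_a-x_b)}\prod_{a:\,i_a=i}\frac{x_a-1}{x_a},$$
with $k\ge0$, $f\in\kk[x_1,\dots,x_n]$ and $G\in\cS_\bi$. A symmetric polynomial acts on $f_{i_n}(g_n)\cdots f_{i_1}(g_1)\delta_0$ by multiplying $\prod g_a(x_a)$. Hence, by \eqref{eq:formV}, the inner residues are the series $\langle e_\bj(g)\bH_i(u)\gamma\rangle$ with $\gamma\in W_i$, up to taking linear combinations. The functionals $\langle e_\bj(g)\,\cdot\,\rangle$ separate the vectors of $V_i$, and (1) follows.

In the same way, $\cI$ is generated by the elements
$$\Res_uu^k\Res_{x_n\gg\dots\gg x_1}\bH_i\Big(u;\sum_a[x_a]_{i_a}\Big)\frac{f}{\prod_{a<b}\pi_{i_ai_b}(x_a-x_b)}\prod_{a:\,i_a=i}\frac1{x_a}.$$
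By \eqref{eq:fword} for the parameters $[1]_i$, the inner residues span the series $\gamma(\bH_i(u))$ with $\gamma\in W_i$. These give all matrix entries, since $(\bH_i(u)\gamma)(\phi)=(\phi\gamma)(\bH_i(u))$. This proves (2). Finally, (3) holds because $V_i$ is a quotient of $W_i$, and equals $W_i$ in the nonresonant case.
\end{proof}

\section{Description of the highest weights}\label{se:weights}

\subsection{Constructing highest weights}

\begin{Proposition}\label{pr:lower}
Over any $\kk$, if $\bS$ is dominant, then $\bS+\B(\bR^\bS)\subseteq\HW(\bR)$. In particular, $\B(\bR)\subseteq\HW(\bR)$.
\end{Proposition}

\begin{proof}
Over $\KK$, each $\bU\in\cC([0]_i)$ kills $\cI$ by Proposition \ref{pr:nonres}, and hence kills $\cJ$. The generators in Proposition \ref{pr:J} can be chosen over $\OO$. So the image of $\bU$ over $\kk$ lies in $\HW([0]_i)$.

Write $\bH_l^{\bR,\bS}(u)$ for the operator on $V_l$ obtained by evaluating at $\bS$. By Theorem \ref{th:presentation}, $\bS\in\HW(\bR)$ if and only if all these operators are polynomial in $u$. Translating $\bR$ and $\bS$ by $c$ replaces $u$ by $u-c$, and
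$$\bH_l^{\bR+\bR',\,\bS+\bS'}(u)=\bH_l^{\bR,\bS}(u)\,\bH_l^{\bR',\bS'}(u).$$
Therefore $\B(\bR)\subseteq\HW(\bR)$. If $\bS$ is dominant, then $\bH_l^{\bR,\bS+\bS'}(u)=A_l^\bS(u)\,\bH_l^{\bR^\bS,\bS'}(u)$, which gives the general statement.
\end{proof}

\subsection{Regularity}
Fix $\bR$. For a virtual collection $\bS$ and collections $\bR',\bU$, put
\begin{align}
\cE(\bS;\bR',\bU)&=\sum_{j,x}R'_j(x+1)S_j(x)+\sum_{j,x}U_j(x)\ord_xH_j^{\bR,\bS}\label{eq:E1}\\
&=\sum_{j,x}U_j(x)R_j(x)+\sum_{j,x}S_j(x)\ord_{x+1}H_j^{\bR',\bU}.\label{eq:E2}
\end{align}
The two expressions agree by \eqref{eq:sym}. Following \cite[\S6.1]{KTWWY1}, we call $\bS$ \textbf{regular} if $\cE(\bS;\bR',\bU)\ge0$ for all $\bR'$ and all $\bU\in\B(\bR')$. Taking $\bU=0$ shows that a regular $\bS$ is a collection.

\begin{Proposition}\label{pr:upper}
Under the hypothesis of Theorem \ref{th:general}, every $\bS\in\HW(\bR)$ is regular.
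\end{Proposition}

\begin{proof}
We induct on the size of $\bU$, for all $\bR'$ at once. Since $\cE$ is additive in $(\bR',\bU)$, we may take $\bR'$ to be a single point. After translating all the data, $\bR'=[1]_i$.

Starting from $\bU$, remove nonzero polar parts for as long as possible. By Lemma \ref{le:closed} we stay in $\B(\bR')$, so the process stops at a collection $\bU_0$ which is dominant for $\bR'$. By \eqref{eq:reverse}, each step is undone by adding an addable collection.

Suppose that $\bU_0\ne0$, and put $\bR''=(\bR')^{\bU_0}$. Then $\bU-\bU_0\in\cC(\bR'')\subseteq\B(\bR'')$. By \eqref{eq:E2} and induction,
$$\cE(\bS;\bR',\bU)\ge\cE(\bS;\bR'',\bU-\bU_0)\ge0.$$

Suppose that $\bU_0=0$. Lemma \ref{le:moves} gives products $\mathsf F$ and $\mathsf E$ as in Proposition \ref{pr:Curtis}, with $\mathsf F\delta_0=\delta_\bU$ and $\mathsf E\delta_\bU=\delta_0$. By that proposition, $\delta_\bU$ lies in $W_i$ and not in its radical. So
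$$A_i^\bS(u)\prod_{(j,x)\in\bU}H_j^{\bR,\bS}(u+x)$$
is an eigenvalue of $\bH_i^{\bR,\bS}(u)$ on $V_i$, and it is a polynomial by Theorem \ref{th:presentation}. Its order at $u=0$ is \eqref{eq:E1}.
\end{proof}

\begin{Proposition}\label{pr:regular}
If $\bS$ is regular, then $\bS\in\bS_0+\cC(\bR^{\bS_0})$ for some dominant collection $\bS_0$.
\end{Proposition}

\begin{proof}
By \eqref{eq:reverse} and induction on the size of $\bS$, it suffices to show that $\bS-\bD$ is regular when $\bD$ is the polar part of $\bS$ at a node $j$.

Let $\bU\in\B(\bR')$, and put $b_x=\ord_{x+1}H_j^{\bR',\bU}$. Let $\bD'=\sum\max(b_x,0)[x]_j$, where the sum is over the distinct elements $x$ of $D_j$. This collection is addable to $\bU$, so $\bU+\bD'\in\B(\bR')$. Using first \eqref{eq:E2} and then \eqref{eq:E1}, we get
\begin{align*}
\cE(\bS-\bD;\bR',\bU)&=\cE(\bS;\bR',\bU)-\sum_xD_j(x)b_x\\
&\ge\cE(\bS;\bR',\bU)-\sum_xD_j(x)D'_j(x)\\
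&=\cE(\bS;\bR',\bU+\bD')\ge0.\qedhere
\end{align*}
\end{proof}

\subsection{Proofs of the main theorems}\label{se:proofmain}

\begin{proof}[Proof of Theorem \ref{th:general}]
Propositions \ref{pr:upper} and \ref{pr:regular}, Lemma \ref{le:closed} and Proposition \ref{pr:lower} give
\begin{equation}\label{eq:chain}
\HW(\bR)\subseteq\bigcup_{\bS}\big(\bS+\cC(\bR^\bS)\big)\subseteq\bigcup_\bS\big(\bS+\B(\bR^\bS)\big)\subseteq\HW(\bR),
\end{equation}
where $\bS$ runs over the dominant collections.
\end{proof}

\begin{Lemma}\label{le:finite}
If $\g$ is of finite type and $\kk$ has characteristic $p>0$, then there is no self-supporting collection.
\end{Lemma}

\begin{proof}
Suppose that $\bD$ is one, and that it has $M$ points. After a change of coordinates, all edge parameters are $0$ or $1$, and some point of $\bD$ has coordinate $0$. Use the same edge parameters over $\C$, where they are nonresonant. For $L\ge1$, define collections over $\C$ by
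$$\widetilde\bR=M\sum_j[0]_j,\qquad\widetilde\bD=\sum_j\sum_{n=-L}^{-1}D_j(n\bmod p)\,[n]_j.$$
Let $(j,n)\in\widetilde\bD$. Formula \eqref{eq:ord} at $n+1$ involves only the coordinates $n$ and $n+1$. If $n\le-2$, it has the same value for $(\widetilde\bR,\widetilde\bD)$ as for $(0,\bD)$. If $n=-1$, its value is at least $M-D_j(-1)\ge0$.

Thus $\widetilde\bD$ is $\widetilde\bR$-supported, and $\widetilde\bD\in\B(\widetilde\bR)$ by Lemmas \ref{le:supported} and \ref{le:closed}. But $\B(\widetilde\bR)$ is finite and does not depend on $L$, whereas the size of $\widetilde\bD$ tends to infinity with $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose that the parameters are nonresonant, or that $\g$ is of finite type. Then Theorem \ref{th:general} applies. By Lemmas \ref{le:supported} and \ref{le:finite}, every dominant $\bS$ lies in $\cC(\bR)$, so $\bS+\cC(\bR^\bS)\subseteq\cC(\bR)$. Now \eqref{eq:chain} gives $\HW(\bR)=\cC(\bR)=\B(\bR)$.

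Suppose instead that $\kk$ has characteristic $p$ and $\g$ is not of finite type. By \cite[Theorem 4.3]{Kac}, there is $0\ne d\in\N^I$ with $\sum_ja_{ij}d_j\le0$ for all $i$. The additive subgroup $\Theta\subset\kk$ generated by $1$ and the edge parameters is finite. Choose a coset $\Theta'$ which contains no coordinate of $\bR$, and let $\bS=\sum_j\sum_{x\in\Theta'}d_j[x]_j$. Then
$$H_i^{\bR,\bS}(u)=P_i(u)\prod_{x\in\Theta'}(u-x)^{-\sum_ja_{ij}d_j}.$$
So $\bS$ is dominant, and it is a highest weight by Proposition \ref{pr:lower}. It is not in $\B(\bR)$, where every coordinate is congruent modulo $\Theta$ to a coordinate of $\bR$.
\end{proof}

\begin{Remark}\label{re:sharp}
Theorem \ref{th:general} fails for $\widehat{\mathfrak{sl}}_2$ in characteristic $2$. Take $I=\{1,2\}$, $T_{12}=\{0,1\}$ and $\bR=0$. Then $H_1H_2=1$, so the right-hand side of the theorem contains only dominant collections. For $\bS=[0]_1+[1]_1+[0]_2$ we have $H_1=1/(u^2-u)$, so $\bS$ is not dominant. However, $e_2(g)\delta_\bS=0$, and $e_1(g)\delta_\bS$ is a combination of $\delta_{\bS-[0]_1}$ and $\delta_{\bS-[1]_1}$. These two collections are dominant. Hence $\delta_\bS\in N(0)$, and $\bS$ is a highest weight.
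\end{Remark}

\section{The conjectured presentation in types D and E}\label{se:D4}

Let $\kk=\C$, let $\g$ be of finite type, and let all edge parameters be $\frac12$. The series $\bH_i(u;\bU)$, for $\bU\in\B(\varpi_i,1)$, are the series called $H_q(u)$ in \cite[\S6.4]{KTWWY1}. The algebra $\widetilde B^\lambda_\mu(\bR)$ is the quotient of $\sH$ by the coefficients of their principal parts. These series are eigenvalues of $\bH_i(u)$ on $V_i=W_i$, by Proposition \ref{pr:nonres}. So the $B$-algebra is a quotient of $\widetilde B^\lambda_\mu(\bR)$.

\begin{proof}[Proof of Theorem \ref{th:false}]
Let $0$ be the trivalent node, and let $1,2,3$ be its neighbours. Put
$$\bR=\sum_{j=1}^3[0]_j,\qquad\bS=\sum_{j=1}^3\big([-1]_j+[-2]_j\big)+2[-\tfrac32]_0+[-\tfrac52]_0.$$
Then $\lambda=\varpi_1+\varpi_2+\varpi_3$, and $\bR$ is integral for the bipartition in which $1,2,3$ are even. For the other bipartition, translate everything by $\frac12$. We compute
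$$H_0^{\bR,\bS}(u)=\frac{u+\frac12}{u+\frac52},\qquad H_j^{\bR,\bS}(u)=1\quad(j=1,2,3).$$
At the other nodes $H_l^{\bR,\bS}$ is a polynomial. So $\mu$ is dominant, and $\mu=0$ in type $D_4$. Over $\C[\tau]/(\tau^2)$, consider the point
$$\xi=\bS-[-2]_1+[-2+\tau]_1.$$
We will show that it factors through $\widetilde B^\lambda_\mu(\bR)$ but not through the $B$-algebra.

\emph{Step 1.} For $\{j,j',j''\}=\{1,2,3\}$, the points
$$[-1]_j,\quad[-\tfrac32]_0,\quad[-2]_{j'},\quad[-2]_{j''},\quad[-\tfrac52]_0$$
can be added in this order for the parameters $[0]_j$. Let $L_j^r\in\B(\varpi_j,0)$ be the sum of the first $r$ of them. Then
$$\bS-[-2]_1=L_1^5+L_2^2+L_3^1,\qquad\bS+[-2]_1=L_1^1+L_2^5+L_3^4,$$
so both are highest weights.

Fix $i$ and $\bU\in\B(\varpi_i,1)$, and let $h(u)$ be the value of $\bH_i(u;\bU)$ at $\bS$. Its values at $\bS\pm[-2]_1$ are $hr^{\pm1}$ for a rational function $r$, and both are polynomials. Hence $\ord_xh\ge|\ord_xr|$ for all $x\in\C$. The value at $\xi$ is
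$$h(u)\,\frac{r(u-\tau)}{r(u)}=h(u)-\tau\,h(u)\frac{r'(u)}{r(u)}.$$
This is a polynomial, because $r'/r$ has only simple poles, at the zeros and poles of $r$. So $\xi$ factors through $\widetilde B^\lambda_\mu(\bR)$.

\emph{Step 2.} Write $\delta_\xi=\delta_\bS+\tau\gamma$. Suppose that $\xi$ kills $\cJ$. Since $\cJ=\cI$, we have $\gamma\in N(\bR)$. Put $\bS'=\bS-[-\frac32]_0$. Then
$$e_0(x+\tfrac52)\,\delta_\xi=\pm\Res_x\,(x+\tfrac12)\Big(1-\frac{\tau}{x+\frac32}\Big)\delta_{\xi-[x]_0}=\pm\tau\,\delta_{\bS'}.$$
Thus $\delta_{\bS'}\in N(\bR)$, and $\bS'\in\cC(\bR)$ by Proposition \ref{pr:nonres}.

Now $H_j^{\bR,\bS'}=1/(u+1)$ for $j=1,2,3$, and these nodes are pairwise non-adjacent. By Proposition \ref{pr:remove}, the collection $\bS'-\sum_{j=1}^3[-1]_j$ lies in $\cC(\bR)$. It is nonzero and contains none of the points $[-1]_j$. This is impossible, since these are the only points which can be added to $0$. So $\xi$ does not factor through the $B$-algebra.
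\end{proof}

\end{document}
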